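\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The comparison principle for time-fractional\\ stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equation $(\partial_t^\beta+(-\Delta)^{\alpha/2})u=I_t^\gamma[b(u)+\sigma(u)\dot W]$ obeys the pathwise comparison principle if and only if $\gamma=0$ and $\beta\le1$. In that range we extend Mueller's strict comparison theorem, by restarting the equation from a forward curve which stays in an explicit cone. For all other parameters, solutions cross the zeros of $\sigma$, even when the fundamental solution is positive. As an application, we find the exact order of the logarithmic lower tail of the time-fractional parabolic Anderson model.
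\end{abstract}

\section{Introduction}
The time-fractional stochastic heat equation on $\R^d$ reads
\begin{equation}\label{E:spde}
\big(\partial_t^\beta+(-\Delta)^{\alpha/2}\big)u=I_t^\gamma\big[b(u)+\sigma(u)\dot W\big],\qquad u(0,\cdot)=u_0,
\end{equation}
with $\alpha\in(0,2]$, $\beta\in(0,2)$, $\gamma\ge0$, Lipschitz functions $b,\sigma$ and a bounded continuous $u_0$. If $\beta>1$ we add the condition $\partial_tu(0,\cdot)=0$. Here $\partial_t^\beta$ is the Caputo derivative and $I_t^\gamma$ the Riemann--Liouville integral. The Gaussian noise $\dot W$ is white in time. In space it is either white, in which case we set $\kappa=d$, or has covariance $|x-y|^{-\kappa}$ with $0<\kappa<d$.

As in \cite{CHN}, we understand \eqref{E:spde} as the stochastic Volterra equation
\begin{equation}\label{E:mild}
u=g_0+K*\big(b(u)+\sigma(u)\dot W\big),\qquad g_0(t,\cdot)=Z_t\star u_0,
\end{equation}
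where $*$ is convolution in space-time and $\star$ is convolution in space. With $\nu=\beta+\gamma$, the spatial Fourier transforms of the kernels are given by Mittag-Leffler functions:
\begin{equation}\label{E:kernels}
\widehat K_t(\xi)=t^{\nu-1}E_{\beta,\nu}(-t^\beta|\xi|^\alpha),\qquad \widehat Z_t(\xi)=E_{\beta,1}(-t^\beta|\xi|^\alpha).
\end{equation}
We assume throughout that
\begin{equation}\label{H0}\tag{$H_0$}
\kappa<2\alpha\qquad\text{and}\qquad H:=\nu-\frac12-\frac{\kappa\beta}{2\alpha}>0.
\end{equation}
For white noise, this is the condition under which \eqref{E:mild} is solved in \cite{CHN}.

The usual stochastic heat equation corresponds to $(\beta,\gamma)=(1,0)$. For $\beta<1$, two choices have been studied in particular. The first, $\gamma=1-\beta$, is the model of Mijena and Nane \cite{MN} for heat conduction with thermal memory, see also \cite{CKK,C17,FN}. The second is $\gamma=0$, see \cite{CHHH}. In both cases $K$ and $Z$ are positive. Existence, regularity and growth of moments are treated in these papers and in \cite{CHN,CGS}.

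For $(\beta,\gamma)=(1,0)$, much of the finer theory rests on the \emph{comparison principle}: two solutions driven by the same noise stay ordered if their initial data are. This principle and its strict form go back to Mueller \cite{M91} and Shiga \cite{S94}. They were extended to fractional Laplacians by Chen and Kim \cite{CK}, and to colored noise by Chen and Huang \cite{CH}. Quantitative versions appear in \cite{MuNu,CJK}. These proofs use the semigroup property of the heat kernel and the Markov property of $u(t,\cdot)$, and both properties are lost when $\beta\neq1$. For $\beta<1$ we know of neither a comparison theorem nor a counterexample for \eqref{E:spde}, even in the case of the parabolic Anderson model $b=0$, $\sigma(u)=u$.

We answer the question for all values of the parameters. The comparison principle holds for all Lipschitz coefficients if and only if
\begin{equation}\label{H1}\tag{$H_1$}
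\gamma=0\quad\text{and}\quad\beta\le1,
\end{equation}
see Theorem \ref{T:weak} and Corollary \ref{C:fail}. Under \eqref{H1} the comparison is strict as soon as $\beta\le\alpha$, which is automatic for white noise (Theorem \ref{T:strict}). If \eqref{H1} fails and $b=0$, the principle breaks down for every $\sigma\not\equiv0$ which has a zero. For instance, in the Anderson model with $\gamma=1-\beta>0$ and $u_0\equiv1$, the law of $u(t,x)$ has support $\R$ for every $t>0$. We do not address the individual coefficients $\sigma$ without zeros.

Our method comes from the work of Abi Jaber and El Euch \cite{AJEE} on the Volterra Heston model, which builds on \cite{ALP}. They replace the initial value of a scalar Volterra equation by an input curve, and use the resolvent of the first kind to describe a set of curves that produce nonnegative solutions. They then show that restarting the equation produces a curve in the same set. We carry this out in space-time, where it provides a substitute for the Markov property. When \eqref{H1} fails, the same expression of the restarted curve in terms of the past produces the counterexamples. Related finite-dimensional results are in \cite{A25,CF}. On the deterministic side, maximum principles for Caputo derivatives are due to Luchko \cite{L09}. Henry, Langlands and Wearne \cite{HLW} observed that linear absorption can produce negative solutions when $\gamma=1-\beta$.

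As an application, we show that for the Anderson model with $\gamma=0$, $\beta<1$ and $u_0\geq 0$, at points where $u_0(x)>0$,
\[
-\log\P\big(u(t,x)\le\eps\big)\asymp\eps^{-2H/\beta},\qquad\eps\downarrow0.
\]
For the classical one-dimensional equation started from a Dirac mass, this quantity is of order $|\log\eps|^{5/2}$, see \cite{CG}. Memory therefore makes small values far less likely.

Section \ref{S:weak} introduces the admissible input curves and proves the comparison principle. Section \ref{S:markov} establishes their invariance and derives strict comparison. The case where \eqref{H1} fails is treated in Section \ref{S:fail}, and the lower tail in Section \ref{S:tail}. Appendix \ref{A:est} contains the moment estimates and the existence result, and Appendix \ref{A:gir} recalls the changes of measure that we use.

\medskip
\textbf{Notations:} We write $\Hb=(0,\infty)\times\R^d$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Balls $B(x,r)$ are closed, and $B_r=B(0,r)$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and the filtration $(\Fc_t)$ satisfies the usual conditions. Kernels and random fields are extended by zero to $t<0$. An \emph{integrand} is a predictable field $f$ with $\sup_{t\le T,x}\|f(t,x)\|_p<\infty$ for all $p,T$. For integrands $f_0,f_1$ and $N=f_0+f_1\dot W$, the convolution $K*N$ is taken in the sense of Walsh and Dalang \cite{D99}. We always use its continuous version, given by Lemma \ref{L:mom}. Finally, $\Cc$ is the class of adapted fields $v$ that are continuous on $\Hb$ and satisfy
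\[
\sup_{x\in\R^d}\Big\|\sup_{(0,T]\times B(x,1)}|v|\Big\|_p<\infty\qquad\text{for all }p,T<\infty.
\]

\section{Admissible input curves and the comparison principle}\label{S:weak}
The difference of two solutions of \eqref{E:mild} solves a linear equation with random coefficients. We therefore study
\begin{equation}\label{E:lin}
v=g_0+K*\big(f+a_0v+a_1v\dot W\big),
\end{equation}
where $a_0,a_1$ are bounded predictable fields, $f\ge0$ is an integrand and $g_0\in\Cc$. By Theorem \ref{T:exist}, it has a unique solution in $\Cc$. We look for a set of input curves $g_0$ for which this solution is nonnegative.

The role of the resolvent of the first kind is played by the operator
\[
L=D^{\nu}+D^\gamma(-\Delta)^{\alpha/2}.
\]
Here $D^r$ is convolution in time with the distribution $t_+^{-1-r}/\Gamma(-r)$. It is the ordinary derivative when $r$ is an integer, and
\begin{equation}\label{E:marchaud}
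D^r\rho(t)=\frac{r}{\Gamma(1-r)}\int_0^\infty\big(\rho(t)-\rho(t-s)\big)\frac{ds}{s^{1+r}},\qquad 0<r<1.
\end{equation}
For $\rho\in C_c^\infty(\R^{1+d})$, the function $L\rho$ is smooth, vanishes for sufficiently negative times and is bounded by $C\langle x\rangle^{-d-\alpha}$. The Laplace transform of $t\mapsto\widehat K_t(\xi)$ is $\lambda^{-\gamma}(\lambda^\beta+|\xi|^\alpha)^{-1}$, so that
\begin{equation}\label{E:inverse}
K*L\rho=\rho.
\end{equation}

Let $\Ec$ be the set of functions $v$ that vanish for $t<0$, are continuous on $\Hb$ and satisfy $|v|\le C_T\langle x\rangle^{\alpha/4}$ on $(0,T]\times\R^d$ for every $T$. By the Borel--Cantelli lemma, fields in $\Cc$ have paths in $\Ec$. For $v\in\Ec$, we define the distribution $Lv$ by $\rho*Lv=L\rho*v$. Applying $L$ to a stochastic convolution gives a local object, as follows.

\begin{lemma}\label{L:local}
Let $N=f_0+f_1\dot W$ with integrands $f_0,f_1$. Almost surely, $L(K*N)=f_0$ on the interior of the random set $\{f_1=0\}$.
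\end{lemma}

\begin{proof}
Fix a test function $\rho$. By \eqref{E:inverse} and the stochastic Fubini theorem, which applies thanks to \eqref{E:point} and the decay of $L\rho$,
\[
\langle L(K*N),\rho\rangle=\int\rho f_0\,dt\,dx+\int\rho f_1\,dW\qquad\text{a.s.}
\]
On the event where $f_1=0$ on the support of $\rho$, the last integral has zero quadratic variation, so it vanishes a.s. It remains to let $\rho$ run through a countable dense family of test functions in each rational ball, and to use a partition of unity.
\end{proof}

Suppose now that $v$ is replaced by $v^+$ on the right of \eqref{E:lin}, as in \cite{ALP,AJEE}. Lemma \ref{L:local} gives $Lv=Lg_0+f$ wherever $v<0$. We should thus require that $Lg_0\ge0$, together with the initial condition
\begin{equation}\label{E:init}
\liminf_{s\downarrow0,\ y\to x}g_0(s,y)\ge0,\qquad x\in\R^d.
\end{equation}
Accordingly, we define the cone of \emph{admissible input curves}
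\begin{equation}\label{E:cone}
\Gc_K=\big\{g_0\in\Ec:\ \eqref{E:init}\text{ holds and }Lg_0\ge0\text{ on }\Hb\big\}.
\end{equation}

\begin{example}\label{Ex:data}
Assume \eqref{H1}. Let $\ell(dt)=t^{-\beta}dt/\Gamma(1-\beta)$ if $\beta<1$, and $\ell=\delta_0$ if $\beta=1$. We write $\ell(t)$ for the density of $\ell$ on $(0,\infty)$ and set $\pi=-\ell'\geq 0$. Both functions vanish if $\beta=1$. Taking Laplace transforms shows that $Z$ is the convolution in time of $K$ and $\ell$. Hence, for a bounded continuous $v_0\ge0$, the curve $g_0(t,\cdot)=Z_t\star v_0$ satisfies
\[
Lg_0(t,x)=\ell(t)v_0(x)\qquad\text{on }\Hb.
\]
It extends continuously to $t=0$ with value $v_0$, so it belongs to $\Gc_K$.
\end{example}

Assumption \eqref{H1} enters through a deterministic maximum principle.

\begin{lemma}\label{L:max}
Assume \eqref{H1}. Let $v\in\Ec$ satisfy \eqref{E:init}, and suppose that $Lv\ge0$ on the open set $\Hb\cap\{v<0\}$. Then $v\ge0$ on $\Hb$.
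\end{lemma}

\begin{proof}
On smooth functions we evaluate $L=D^\beta+(-\Delta)^{\alpha/2}$ pointwise, using \eqref{E:marchaud} if $\beta<1$ and the usual singular integral if $\alpha<2$. The function $\langle x\rangle^{\alpha/2}$ is globally $\alpha/2$-H\"older and has bounded second derivatives, so its fractional Laplacian is bounded. Moreover $D^\beta e^t=e^t$. For large $C_0$, the positive function $\Phi(t,x)=\langle x\rangle^{\alpha/2}+C_0e^t$ on $\R^{1+d}$ therefore satisfies $L\Phi>0$ on $\Hb$.

Suppose that $v(T,x)<0$ at some point of $\Hb$. Choose $\eps,\eta>0$ such that $(v+\eps\Phi)(T,x)<-\eta$. Let $v_n=\rho_n*v$, where $\rho_n\ge0$ are mollifiers whose supports shrink to the origin. For large $n$, the function $v_n+\eps\Phi$ attains its minimum over $(-\infty,T]\times\R^d$ at a point $z_n$, and $v_n(z_n)<-\eta$. The $z_n$ stay in a compact set by the growth bound on $v$, and we may assume that $z_n\to z$.

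There are points of $\Hb$ arbitrarily close to $z$ at which $v<-\eta$. By \eqref{E:init} we have $z\in\Hb$, and then $v<0$ near $z$. Hence $Lv_n(z_n)=(\rho_n*Lv)(z_n)\ge0$ for large $n$, and
\[
L(v_n+\eps\Phi)(z_n)>0.
\]
However, at a minimum over $(-\infty,T]\times\R^d$, both $D^\beta$ and $(-\Delta)^{\alpha/2}$ take nonpositive values. This is a contradiction.
\end{proof}

\begin{theorem}\label{T:weak}
Assume \eqref{H1}.
\begin{enumerate}[(i)]
\item If $g_0\in\Cc$ has paths in $\Gc_K$, then the solution of \eqref{E:lin} is a.s.\ nonnegative on $\Hb$.
\item Let $u^1,u^2$ solve \eqref{E:mild} with the same noise and the same $\sigma$, with drifts $b^1\ge b^2$ and initial data $u_0^1\ge u_0^2$. Then a.s.\ $u^1\ge u^2$ on $\Hb$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $w\in\Cc$ solve $w=g_0+K*(f+a_0w^++a_1w^+\dot W)$. The convolution is continuous and vanishes at $t=0$, so $w$ satisfies \eqref{E:init}. By Lemma \ref{L:local}, $Lw=Lg_0+f\ge0$ on $\Hb\cap\{w<0\}$. Lemma \ref{L:max} gives $w\ge0$. Thus $w$ solves \eqref{E:lin}, and $v=w$ by uniqueness.

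(ii) The field $v=u^1-u^2$ solves \eqref{E:lin} with $g_0(t,\cdot)=Z_t\star(u_0^1-u_0^2)$, $f=(b^1-b^2)(u^2)$ and
\[
a_0=\frac{b^1(u^1)-b^1(u^2)}{v}\1_{\{v\ne0\}},\qquad a_1=\frac{\sigma(u^1)-\sigma(u^2)}{v}\1_{\{v\ne0\}}.
\]
We conclude by (i) and Example \ref{Ex:data}.
\end{proof}

\section{Markovian structure and strict comparison}\label{S:markov}
Let $v=g_0+K*N$ with $g_0\in\Cc$ and $N=f_0+f_1\dot W$, and let $\tau$ be a bounded stopping time. A superscript $\tau$ denotes the time shift by $\tau$, restricted to nonnegative times. The shifted noise $\dot W^\tau$ is a noise of the same law for the filtration $(\Fc_{\tau+s})_{s\ge0}$. Following \cite{AJEE}, we introduce the forward curve
\begin{equation}\label{E:forward}
g_\tau=\bar v^{\,\tau},\qquad\text{where}\quad\bar v=g_0+K*(\1_{[0,\tau]}N).
\end{equation}
Since $\bar v\in\Cc$, the field $g_\tau$ is of class $\Cc$ for the shifted filtration. Splitting the integral at $\tau$ gives
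\begin{equation}\label{E:restart}
v^\tau=g_\tau+K*N^\tau.
\end{equation}
To justify the substitution of the random time $\tau+s$ in $K*(\1_{(\tau,\infty)}N)$, approximate it by $\Fc_\tau$-measurable times with finitely many values, and use the kernel increment bounds in the proof of Lemma \ref{L:mom}. Identity \eqref{E:restart} holds for all parameters. Under \eqref{H1}, the new input curve is again admissible.

\begin{theorem}\label{T:inv}
In the setting of Theorem \ref{T:weak}(i), we have $g_\tau\in\Gc_K$ a.s., and on $\Hb$
\begin{equation}\label{E:source}
Lg_\tau(s,x)=Lg_0(\tau+s,x)+\int_0^\tau\pi(s+r)\,v(\tau-r,x)\,dr.
\end{equation}
In particular, if $g_0(t,\cdot)=Z_t\star v_0$ and we set $v(0,\cdot)=v_0$, then
\begin{equation}\label{E:source2}
Lg_\tau(s,x)=\int_0^\infty\pi(s+r)\,v\big((\tau-r)^+,x\big)\,dr.
\end{equation}
\end{theorem}

\begin{proof}
We have $\bar v=v$ up to time $\tau$, so that $\bar v=v\1_{\{t<\tau\}}+g_\tau(\cdot-\tau)$. Consider the open set $\{t>\tau\}$. There, Lemma \ref{L:local} gives $L\bar v=Lg_0$. The fractional Laplacian acts at fixed time, so on the same set
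\[
L\big(v\1_{\{t<\tau\}}\big)(t,x)=-\int_0^\tau\pi(t-r)v(r,x)\,dr.
\]
This follows from \eqref{E:marchaud} if $\beta<1$, and both sides vanish if $\beta=1$. Subtracting yields \eqref{E:source}, whose right side is nonnegative by Theorem \ref{T:weak}. On $\{\tau>0\}$, condition \eqref{E:init} holds because $g_\tau(s,y)\to v(\tau,x)\ge0$ as $(s,y)\to(0,x)$. On $\{\tau=0\}$ we have $g_\tau=g_0$. Finally, \eqref{E:source2} follows from Example \ref{Ex:data} and $\ell(\tau+s)=\int_\tau^\infty\pi(s+r)dr$.
\end{proof}

Formula \eqref{E:source2} converts a lower bound on the past of $v$ into a lower bound on $g_\tau$ for the order defined by $\Gc_K$. Theorem \ref{T:weak} then allows us to replace $g_\tau$ by a smaller, explicit curve. Over a short time, a solution stays close to such a curve.

\begin{lemma}\label{L:step}
Fix $\eta,R_1>0$ and a bound for $|a_0|+|a_1|$. There are $c,\delta_0>0$ with the following property. Let $\delta\le\delta_0$, let $g\in\Cc$ satisfy $|g|\le1$ on $(0,\delta]\times\R^d$, and let $w=g+K*(a_0w+a_1w\dot W)$. Then
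\[
\P\Big(\sup_{(0,\delta]\times B_{R_1}}|w-g|>\eta\ \Big|\ \Fc_0\Big)\le\exp(-c\delta^{-2H}).
\]
\end{lemma}

\begin{proof}
We may work under $\P(\cdot\,|A)$ for an arbitrary non-null $A\in\Fc_0$, so it suffices to bound the unconditional probability. Let $m$ be the supremum of $\|w(s,x)\|_p$ over $(0,\delta]\times\R^d$, which is finite. By \eqref{E:sup}, the supremum of $|w-g|$ over a box $(0,\delta]\times B(x,\delta^{\beta/\alpha})$ has $L^p$ norm at most $C\sqrt p\,\delta^Hm$.

Take $p=c_1\delta^{-2H}$ with $C\sqrt{c_1}\le\min\{1/2,\eta/(2e)\}$. Then $m\le1+m/2$, so $m\le2$. By Markov's inequality, the supremum over one box exceeds $\eta$ with probability at most $e^{-p}$. It remains to cover $(0,\delta]\times B_{R_1}$ by $O(\delta^{-d\beta/\alpha})$ boxes.
\end{proof}

We can now run the stopping time argument of Mueller \cite{M91} and Mueller and Nualart \cite{MuNu}, with Theorem \ref{T:inv} in place of the Markov property. For white noise, \eqref{H0} and \eqref{H1} force $d<\alpha(2-1/\beta)\le\alpha$, so the condition $\beta\le\alpha$ below is then no restriction.

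\begin{theorem}\label{T:strict}
Assume \eqref{H1} and $\beta\le\alpha$. In the setting of Theorem \ref{T:weak}(ii), suppose that $u_0^1\not\equiv u_0^2$. For every compact $Q\subset\Hb$ there is $c>0$ such that, for all small $\eps$,
\[
\P\Big(\min_Q(u^1-u^2)\le\eps\Big)\le\exp\big(-c|\log\eps|^{1+2H}\big).
\]
In particular, a.s.\ $u^1>u^2$ everywhere on $\Hb$, and $\min_Q(u^1-u^2)$ has negative moments of all orders.
\end{theorem}

\begin{proof}
Let $v=u^1-u^2$. After a translation and a multiplication by a constant, both of which preserve the form of \eqref{E:lin}, we may assume that $v_0\ge1$ on some ball $B_{r_0}$. Choose $T,V>0$ such that $Q\subset\{t\le T,\ |x|\le r_0+Vt\}$.

\emph{Step 1: a family of input curves.} For $R\ge r_0$, set
\begin{align*}
g^R(s,x)&=\int_{[0,s)}\ell(dr)\int K(s-r,y)\1_{\{|x-y|\le R-Vr\}}dy\\
&=\int_{[0,1)}\ell(dr)\int K(1-r,y)\1_{\{|x-s^{\beta/\alpha}y|\le R-Vsr\}}dy,
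\end{align*}
where the second line follows from \eqref{E:scaling}. The kernel $K$ is radial in space and strictly positive on $\Hb$. Indeed, it is the $\alpha$-stable heat kernel $p_t(x)$ if $\beta=1$. If $\beta<1$, it equals $\int_0^\infty q_r(t)p_r(x)dr$, where $q_r$ is the density at time $r$ of the $\beta$-stable subordinator. Thus $g^R$ is continuous on $\Hb$, and there
\begin{equation}\label{E:gR}
0\le g^R(s,\cdot)\le Z_s\star\1_{B_R}\le1,\qquad Lg^R(s,x)=\ell(s)\1_{\{|x|\le R-Vs\}}.
\end{equation}

We claim that for some $c_0,s_0\in(0,1]$, independent of $R$,
\begin{equation}\label{E:gRlow}
g^R(s,x)\ge c_0,\qquad0<s\le s_0,\quad|x|\le R+Vs.
\end{equation}
Choose $s_0\le1$ with $(3V+2)s_0^{\beta/\alpha}\le r_0$. Put $h=s^{\beta/\alpha}$, so that $h\ge s$ because $\beta\le\alpha$. Write $x=|x|e$ with $|e|=1$. For $y\in B((2V+1)e,1)$,
\[
|x-hy|\le\max\big\{|x|-2Vh,\ (2V+2)h\big\}\le R-Vs.
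\]
Restricting the second expression for $g^R$ to these $y$ proves \eqref{E:gRlow}.

\emph{Step 2: restarting.} Let $\theta=1-2^{-\beta}$ and $\lambda=\theta c_0/2$. Define $\tau_0=0$ and
\[
\tau_k=\inf\Big\{t\ge0:\ \min_{|x|\le r_0+Vt}v(t,x)\le\lambda^k\Big\}\wedge(T+1),\qquad k\ge1.
\]
Fix $k\ge0$ and let $R=r_0+V\tau_k$. If $|x|\le R-Vs$, then $v((\tau_k-r)^+,x)\ge\lambda^k$ for all $r\in[0,s]$. For such $(s,x)$, formula \eqref{E:source2} gives
\[
Lg_{\tau_k}(s,x)\ge\lambda^k\big(\ell(s)-\ell(2s)\big)=\theta\lambda^k\ell(s),
\]
and $Lg_{\tau_k}\ge0$ elsewhere on $\Hb$. As $(s,y)\to(0,x)$, we have $g_{\tau_k}(s,y)\to v(\tau_k,x)\ge\lambda^k\1_{B_R}(x)$, while $\limsup g^R(s,y)\le\1_{B_R}(x)$ by \eqref{E:gR}. Therefore
\[
g_{\tau_k}-\theta\lambda^kg^R\in\Gc_K.
\]

Let $w$ solve $w=g^R+K*(a_0^{\tau_k}w+a_1^{\tau_k}w\dot W^{\tau_k})$. By \eqref{E:restart}, Theorem \ref{T:weak}(i) applies to $v^{\tau_k}-\theta\lambda^kw$, and so $v^{\tau_k}\ge\theta\lambda^kw$. Let $R_1=r_0+V(T+2)$ and $\delta\le s_0$. If $|w-g^R|\le c_0/4$ on $(0,\delta]\times B_{R_1}$, then \eqref{E:gRlow} shows that $v(\tau_k+s,x)>\lambda^{k+1}$ for $s\le\delta$ and $|x|\le R+Vs$. By Lemma \ref{L:step}, for small $\delta$ the events
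\[
A_k=\{\tau_{k+1}\le T,\ \tau_{k+1}-\tau_k\le\delta\}\in\Fc_{\tau_{k+1}}
\]
satisfy $\P(A_k\,|\,\Fc_{\tau_k})\le\exp(-c\delta^{-2H})$, uniformly in $k$.

\emph{Step 3: counting.} Take $\delta=2T/n$ with $n$ large. If $\min_Qv\le\lambda^n$, then $\tau_n\le T$, and at least $n/2$ of the events $A_0,\dots,A_{n-1}$ occur. Successive conditioning yields
\[
\P\Big(\min_Qv\le\lambda^n\Big)\le2^n\exp\Big(-\frac{cn}2\Big(\frac n{2T}\Big)^{2H}\Big)\le\exp(-c'n^{1+2H}).
\]
The choice $n=\lfloor\log\eps/\log\lambda\rfloor$ completes the proof.
\end{proof}

\section{Failure of the comparison principle}\label{S:fail}
By \eqref{E:inverse}, a smooth trajectory $\varphi$ on the time interval $[0,1]$ is produced by the forcing $\1_{[0,1]}L\varphi$. If the forcing is switched off at time $1$, the solution continues along its forward curve $K*(\1_{[0,1]}L\varphi)$. This curve depends linearly on the past and does not involve $\sigma$. When \eqref{H1} fails, it can exceed every past value.

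\begin{lemma}\label{L:over}
Suppose that \eqref{H1} fails. There are $t_*>1$ and $\varphi\in C_c^\infty(\Hb)$, with $0\le\varphi\le1$ on $[0,1]\times\R^d$, such that
\[
\Lambda:=K*(\1_{[0,1]}L\varphi)(t_*,0)>1.
\]
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\Hb)$ we have $K*(\1_{[0,1]}L\varphi)=\varphi-K*(\1_{(1,\infty)}L\varphi)$. The function $L\varphi$ is bounded and continuous, and $\int K_t\,dx=t^{\nu-1}/\Gamma(\nu)$. Hence \eqref{E:scaling} and dominated convergence give, as $\eps\downarrow0$,
\begin{equation}\label{E:expand}
K*(\1_{[0,1]}L\varphi)(1+\eps,0)=\varphi(1+\eps,0)-\frac{\eps^\nu}{\Gamma(1+\nu)}\big(L\varphi(1,0)+o(1)\big).
\end{equation}
Fix $\chi\in C_c^\infty(\Hb)$ with values in $[0,1]$ and equal to $1$ on $[1/2,2]\times B_1$.

If $\nu>1$, take $\varphi(t,x)=t\chi(t,x)$. The right side of \eqref{E:expand} is $1+\eps+O(\eps^\nu)$, which exceeds $1$ for small $\eps$.

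If $\nu\le1$, then $0<\gamma<1$. Take $\zeta\in C_c^\infty((1/2,1))$ not identically zero, and a smooth $\psi$ supported in $B_1$ and equal to $|x|^2$ near $0$, both with values in $[0,1]$. Set
\[
\varphi(t,x)=\chi(t,x)-\zeta(t)\psi(nx).
\]
Then $0\le\varphi\le1$, and $\varphi(1+\eps,0)=1$ for $0\le\eps\le1$. Since $\psi(0)=0$,
\[
L\varphi(1,0)=L\chi(1,0)-n^\alpha\,D^\gamma\zeta(1)\,(-\Delta)^{\alpha/2}\psi(0).
\]
We have $D^\gamma\zeta(1)<0$ by \eqref{E:marchaud}, and $(-\Delta)^{\alpha/2}\psi(0)<0$. Hence $L\varphi(1,0)<0$ for large $n$, and we conclude by \eqref{E:expand}.
\end{proof}

At small scales the noise is weak, and an equivalent change of measure makes the solution follow a prescribed trajectory, as in the classical support theorems. Thanks to \eqref{E:restart}, this can be done just before any given time.

\begin{theorem}\label{T:fail}
Suppose that \eqref{H1} fails, and let $\Lambda>1$ be given by Lemma \ref{L:over}. Let $u$ solve \eqref{E:mild} and let $(t_0,x_0)\in\Hb$. Let $J$ be an open interval on which $\sigma$ does not vanish and such that $\P(u(t_0,x_0)\in J)>0$. Then the support $S$ of the law of $u(t_0,x_0)$ contains
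\[
\{c+\Lambda(z-c):\ c,z\in J\}.
\]
In particular, $S$ contains a neighborhood of the closure of $J$, and $S=\R$ if $J$ is unbounded.
\end{theorem}

\begin{proof}
It suffices to prove that $c+\Lambda(z-c)\in S$ for $c\in S\cap J$ and $z\in J$. Indeed, $S\cap J$ is not empty and $c+\Lambda(J-c)\supset J$. So this first gives $J\subset S$, and then the full statement. Fix such $c$ and $z$.

\emph{Step 1: the control.} Let $U=c+(z-c)K*(\1_{[0,1]}L\varphi)$. On $[0,1]\times\R^d$, we have $U=c+(z-c)\varphi$, which lies between $c$ and $z$. Hence $|\sigma(U)|$ is bounded away from zero there. Set $h=(z-c)L\varphi/\sigma(U)$ on $[0,1]\times\R^d$, and $h=0$ elsewhere. Then
\[
U=c+K*(\sigma(U)h),\qquad U(t_*,0)=c+\Lambda(z-c).
\]
On $[0,1]\times\R^d$, the function $h$ is continuous and vanishes at infinity. Given $\eta\in(0,1)$, we can therefore choose $h_\eta$, the product of $\1_{[0,1]}$ and a test function, with $|h_\eta-h|\le\eta$. Let $R$ be such that $h_\eta(s,y)=0$ for $|y|>R$.

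\emph{Step 2: restarting and rescaling.} For small $\delta$, put $t_\delta=t_0-\delta t_*$ and
\[
u^\delta(s,y)=u(t_\delta+\delta s,x_0+\delta^{\beta/\alpha}y),\qquad g^\delta(s,y)=g_{t_\delta}(\delta s,x_0+\delta^{\beta/\alpha}y).
\]
By \eqref{E:restart} and \eqref{E:scaling},
\[
u^\delta=g^\delta+K*\big(\delta^\nu b(u^\delta)+\delta^H\sigma(u^\delta)\dot W^\delta\big),
\]
where $g^\delta$ is $\Fc_{t_\delta}$-measurable and $\dot W^\delta$ is a copy of the noise, independent of $\Fc_{t_\delta}$. By \eqref{E:point}, $\|u^\delta-g^\delta\|_2\le C\delta^H$ on $[0,t_*]\times\R^d$. Hence $g^\delta$ is bounded in $L^2$ on this set, uniformly in $\delta$. Since $u$ is continuous in $L^2$, we also get
\begin{equation}\label{E:flat}
\sup_{s\le t_*,\ |y|\le R}\|g^\delta(s,y)-u(t_\delta,x_0)\|_2\longrightarrow0,\qquad\delta\downarrow0.
\end{equation}
The events $A_\delta=\{|u(t_\delta,x_0)-c|<\eta\}$ satisfy $\liminf_{\delta\downarrow0}\P(A_\delta)>0$, because $c\in S$ and $u$ is continuous.

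\emph{Step 3: change of measure.} By Appendix \ref{A:gir}, there is a probability $\Q^\delta\sim\P$, equal to $\P$ on $\Fc_{t_\delta}$, under which $\dot W'=\dot W^\delta-\delta^{-H}h_\eta$ is a noise of the original law. We have
\[
u^\delta=g^\delta+K*(\sigma(u^\delta)h_\eta)+r^\delta,\qquad r^\delta=K*\big(\delta^\nu b(u^\delta)+\delta^H\sigma(u^\delta)\dot W'\big).
\]
By \eqref{E:point} and Gronwall's lemma, $u^\delta$ is bounded in $L^2(\Q^\delta)$ on $[0,t_*]\times\R^d$, uniformly in $\delta$. The norm of $r^\delta$ in $L^2(\Q^\delta)$ is then $O(\delta^H)$, uniformly on the same set. Now write
\[
u^\delta-U=(g^\delta-c)+r^\delta+K*\big(\sigma(U)(h_\eta-h)\big)+K*\big((\sigma(u^\delta)-\sigma(U))h_\eta\big),
\]
and let $e(s)=\sup_{|y|\le R}\E^{\Q^\delta}[\,|u^\delta-U|(s,y)\mid A_\delta]$. Using \eqref{E:flat} and the lower bound on $\P(A_\delta)$, we obtain
\[
e(s)\le C\eta+o(1)+C\int_0^s(s-r)^{\nu-1}e(r)\,dr,\qquad s\le t_*.
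\]
Here $C$ depends on neither $\eta$ nor $\delta$, and $o(1)$ refers to $\delta\downarrow0$ with $\eta$ fixed. Gronwall's lemma gives $e(t_*)\le C'\eta$ for small $\delta$.

Since $u^\delta(t_*,0)=u(t_0,x_0)$, the event $\{|u(t_0,x_0)-U(t_*,0)|\le C'\eta\}$ has positive probability under $\Q^\delta$, hence under $\P$. As $\eta$ is arbitrary, $U(t_*,0)\in S$.
\end{proof}

\begin{corollary}\label{C:fail}
Suppose that \eqref{H1} fails and that $b=0$.
\begin{enumerate}[(i)]
\item If $\sigma\not\equiv0$ has a zero, the comparison principle fails for a pair of constant initial data.
\item If $\sigma$ does not vanish on $(0,\infty)$, the law of $u(t,x)$ has support $\R$ at every point of $\Hb$ where $g_0(t,x)>0$. If moreover $u_0$ is a positive constant, then $\inf_xu(t,x)=-\infty$ a.s., for each $t>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $J$ be a component of $\{\sigma\ne0\}$ and $z_0$ a finite endpoint of $J$. The constant $z_0$ is a solution. The solution $u$ started from a constant in $J$ satisfies $\P(u(t,0)\in J)>0$ for small $t$. By Theorem \ref{T:fail}, $u(t,0)-z_0$ takes both signs with positive probability.

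(ii) We have $\E[u(t,x)]=g_0(t,x)>0$, so Theorem \ref{T:fail} applies with $J=(0,\infty)$. For constant $u_0$, Picard iteration exhibits $u(t,\cdot)$ as a function of the noise which commutes with spatial shifts. These shifts are mixing, since the noise is Gaussian with an absolutely continuous spectral measure. The ergodic theorem gives the last claim.
\end{proof}

When $\beta\le1$, we have $g_0>0$ on $\Hb$ for every nonzero $u_0\ge0$. In the model of \cite{MN} with $b=0$ and linear $\sigma\not\equiv0$, the only nonnegative solution is therefore the zero solution.

\section{Application: lower tail of the parabolic Anderson model}\label{S:tail}
When $\gamma=0$ and $\beta<1$, formula \eqref{E:source} shows that the initial datum acts as a source at all times. A single restart then bounds the solution from below, and the resulting estimate has the right order.

\begin{theorem}\label{T:tail}
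Let $\gamma=0$ and $\beta<1$, so that $2H/\beta=2-1/\beta-\kappa/\alpha$.
\begin{enumerate}[(i)]
\item In the setting of Theorem \ref{T:weak}(ii), let $Q$ be a compact subset of $(0,\infty)\times\{u_0^1>u_0^2\}$. There is $c>0$ such that, for all small $\eps$,
\[
\P\Big(\min_Q(u^1-u^2)\le\eps\Big)\le\exp\big(-c\eps^{-2H/\beta}\big).
\]
\item Let $b=0$, $\sigma(u)=\lambda u$ with $\lambda\ne0$, and $u_0\ge0$. If $t_0>0$ and $u_0(x_0)>0$, there are $c,C>0$ such that, for all small $\eps$,
\[
\exp\big(-C\eps^{-2H/\beta}\big)\le\P\big(u(t_0,x_0)\le\eps\big)\le\exp\big(-c\eps^{-2H/\beta}\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $v=u^1-u^2$. By compactness, translation and multiplication by a constant, we may assume that $Q=[t_1,T]\times B_r$ with $t_1>0$, and that $v_0\ge1$ on $B_{2r}$. For $\delta\le1$, let
\[
g=\Gamma(1+\beta)\,\delta^{-\beta}\,K*\1_{(0,\delta]\times B_{2r}}.
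\]
Then $0\le g(s,x)\le(s/\delta)^\beta$. By \eqref{E:scaling}, $g\ge1/4$ on $[\delta/2,\delta]\times B_r$ for small $\delta$.

For a deterministic $t\le T$, formula \eqref{E:source} gives $Lg_t\ge\ell(T+1)$ on $(0,1]\times B_{2r}$. Since $\Gamma(1+\beta)\le1$, it follows that $g_t-\ell(T+1)\delta^\beta g\in\Gc_K$. As in Step 2 of the proof of Theorem \ref{T:strict}, we combine Theorem \ref{T:weak}(i) and Lemma \ref{L:step} to get
\[
v\ge\tfrac18\ell(T+1)\delta^\beta\qquad\text{on }[t+\delta/2,t+\delta]\times B_r,
\]
outside an event of probability $\exp(-c\delta^{-2H})$. Cover $Q$ by $O(1/\delta)$ such sets, and choose $\delta$ so that $\ell(T+1)\delta^\beta=16\eps$.

(ii) The upper bound is (i) with $u^2=0$. For the lower bound, we may assume by linearity that $u_0\le1$. We construct a killing rate $h$ of small Cameron--Martin norm that makes the mean of $u(t_0,x_0)$ small.

For $j\ge-1$, let $s_j=2^{-j-2}t_0$ and
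\[
Q_j=\{|t-t_0|\le s_j,\ |x-x_0|\le s_j^{\beta/\alpha}\}.
\]
Let $\chi_j$ be rescaled copies of a single test function, with values in $[0,1]$, supported in $Q_j$ and equal to $1$ on $Q_{j+1}$. Outside $Q_j$ the function $\chi_j$ is at its minimum, so $L\chi_j\le0$ there. Scaling and \eqref{E:CM} give
\begin{equation}\label{E:bumps}
L\chi_j\le C2^{\beta j}\1_{Q_j},\qquad\|\chi_j\|_{\rm CM}=C'2^{-(\beta-H)j}.
\end{equation}

Fix $n\ge1$. Put $m_0=1$ and $m_j=2^{-\beta j-H(n-j)/2}$ for $1\le j\le n$. This sequence decreases because $H<\beta$, and $\sum_jm_j2^{\beta j}$ is bounded uniformly in $n$. Define
\[
\psi=1-\sum_{j=0}^{n-1}(m_j-m_{j+1})\chi_j.
\]
We have $\psi\ge m_j$ outside $Q_j$, and $\psi\ge m_n=\psi(t_0,x_0)$ everywhere. By \eqref{E:bumps}, $L(\psi-1)\ge-C_1\1_{Q_0}$ with $C_1$ independent of $n$. Set
\[
h=C_1\sum_{j=0}^{n-1}\frac{\chi_{j-1}}{m_{j+1}}.
\]
Then $h\psi\ge C_1$ on $Q_j\setminus Q_{j+1}$ for $0\le j<n$, and also on $Q_n$. Thus $f:=L(\psi-1)+h\psi\ge0$. Moreover, by \eqref{E:bumps},
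\[
\|h\|_{\rm CM}\le C\sum_{j=0}^{n-1}2^{Hj+H(n-j)/2}\le C2^{Hn}.
\]

Let $\Q\sim\P$ be the measure under which $\dot W+h/\lambda$ is a noise of the original law. The mean $\bar u=\E^\Q[u]$ solves $\bar u=g_0-K*(h\bar u)$. By \eqref{E:inverse}, we have on $\Hb$
\[
\psi-\bar u=(1-g_0)+K*\big(f-h(\psi-\bar u)\big).
\]
The input $1-g_0(t,\cdot)=Z_t\star(1-u_0)$ is admissible, so Theorem \ref{T:weak}(i) gives $\bar u(t_0,x_0)\le m_n=2^{-\beta n}$. Since $u\ge0$, Markov's inequality shows that the event $A=\{u(t_0,x_0)\le2^{1-\beta n}\}$ satisfies $\Q(A)\ge1/2$. By \eqref{E:CS},
\[
\P(A)\ge\tfrac14\exp(-C2^{2Hn}).
\]
We conclude by taking the smallest $n$ with $2^{1-\beta n}\le\eps$.
\end{proof}

\appendix
\section{Moment estimates and existence of solutions}\label{A:est}
The estimates below are of a standard type, see \cite{CHN,D99,Kh}. We include them because we need their dependence on $p$ and on the scale. Only \eqref{H0} is assumed.

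For white noise, let $\|\phi\|_*=\|\phi\|_{L^2}$. Otherwise, let $\|\phi\|_*^2=\iint|\phi(x)\phi(y)|\,|x-y|^{-\kappa}dx\,dy$. In both cases $\|r^d\phi(r\,\cdot)\|_*=r^{\kappa/2}\|\phi\|_*$. From \eqref{E:kernels},
\begin{equation}\label{E:scaling}
K_t(x)=t^{\nu-1-d\beta/\alpha}K_1(t^{-\beta/\alpha}x),\qquad Z_t(x)=t^{-d\beta/\alpha}Z_1(t^{-\beta/\alpha}x).
\end{equation}
Hence $\|K_t\|_{L^1}=t^{\nu-1}\|K_1\|_{L^1}$ and $\|K_t\|_*=t^{H-1/2}\|K_1\|_*$.

\begin{lemma}\label{L:kernel}
Let $\|\cdot\|$ be either $\|\cdot\|_{L^1}$ or $\|\cdot\|_*$. Then $\|K_1\|$ and $\|Z_1\|$ are finite, and for some $\vartheta\in(0,1)$,
\[
\|K_1-r^dK_1(r\cdot+z)\|\le C(|r-1|+|z|)^\vartheta,\qquad r\in[1/2,2],\ z\in\R^d.
\]
\end{lemma}

\begin{proof}
The entire function $E_{\beta,\nu}$ is $O(1/|z|)$ in a sector around the negative axis \cite[Theorem 1.6]{P99}. Let $m=\widehat K_1$. For every multi-index $k$, Cauchy's estimates give $|\partial^km(\xi)|\le C_k|\xi|^{-\alpha-|k|}$ for $|\xi|\ge1$. The power series gives $|\partial^k(m-m(0))(\xi)|\le C_k|\xi|^{\alpha-|k|}$ for $0<|\xi|\le2$. A dyadic partition of unity in $\xi$ therefore yields
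\[
K_1=\sum_{j\in\mathbb Z}2^{-\alpha|j|}\,2^{jd}\Phi_j(2^j\,\cdot),
\]
with $(\Phi_j)$ bounded in the Schwartz space. The same holds for $Z_1$. The $j$-th term has norm at most $C2^{-(\alpha-\kappa/2)|j|}$. Its contribution to the difference in the statement obeys this bound with an extra factor $\min\{1,|r-1|+2^j|z|\}$. Any $0<\vartheta<\min\{1,\alpha-\kappa/2\}$ will do.
\end{proof}

Since $\int Z_1=1$, it follows that $Z_t\star u_0$ is bounded and continuous on $[0,\infty)\times\R^d$, with value $u_0$ at $t=0$.

\begin{lemma}\label{L:mom}
Let $N=f_0+f_1\dot W$ with integrands $f_0,f_1$, and let $m_p(s)=\sup_x(\|f_0(s,x)\|_p+\|f_1(s,x)\|_p)$. Then $K*N$ has a version in $\Cc$ which is continuous on $\R^{1+d}$. There is $p_0$ such that, for $t,\delta\le T$ and $x\in\R^d$,
\begin{align}
\|K*N(t,x)\|_p^2&\le C_T\,p\int_0^t(t-s)^{2H-1}m_p(s)^2ds,&&p\ge2,\label{E:point}\\
\Big\|\sup_{[0,\delta]\times B(x,\delta^{\beta/\alpha})}|K*N|\Big\|_p&\le C_T\sqrt p\,\delta^H\sup_{0<s\le\delta}m_p(s),&&p\ge p_0.\label{E:sup}
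\end{align}
\end{lemma}

\begin{proof}
The Burkholder--Davis--Gundy inequality holds with constant $2\sqrt p$, see \cite[Appendix B]{Kh}. Together with Minkowski's inequality it gives, for deterministic $\phi$,
\begin{equation}\label{E:BDG}
\Big\|\int\phi\,dN\Big\|_p\le\int\|\phi_s\|_{L^1}m_p(s)\,ds+2\sqrt p\Big(\int\|\phi_s\|_*^2\,m_p(s)^2ds\Big)^{1/2}.
\end{equation}
Since $\nu-1\ge H-1/2$, the Cauchy--Schwarz inequality yields \eqref{E:point}.

Rescaling time by $\delta$ and space by $\delta^{\beta/\alpha}$ multiplies the drift by $\delta^\nu$ and the noise by $\delta^H$. It is therefore enough to prove \eqref{E:sup} and continuity for $\delta=1$. Take two points $(t,x)$ and $(t',x')$ at a small distance $\eps$, with $0\le t\le t'\le1$, and let $c=\frac12\min\{1,\alpha/\beta\}$. If $t-s\ge\eps^c$, then \eqref{E:scaling} and Lemma \ref{L:kernel} give, in both norms,
\[
\|K_{t-s}(x-\cdot)-K_{t'-s}(x'-\cdot)\|\le C\eps^{\vartheta/2}\|K_{t-s}\|.
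\]
For the remaining values of $s$ we bound the two kernels separately. By \eqref{E:BDG}, the increment of $K*N$ has $L^p$ norm at most $C\sqrt p\,\eps^{\vartheta'}\sup_{0<s\le1}m_p(s)$, where $\vartheta'=\min\{\vartheta/2,cH\}$. Kolmogorov's chaining argument concludes the proof, and its constant is uniform over $p\ge2(d+1)/\vartheta'$.
\end{proof}

\begin{theorem}\label{T:exist}
Let $F_i(\omega,t,x,z)$, $i=0,1$, be predictable and Lipschitz in $z$ with a deterministic constant, and suppose that the $F_i(\cdot,0)$ are integrands. For every $g\in\Cc$, the equation $v=g+K*(F_0(v)+F_1(v)\dot W)$ has a unique solution in $\Cc$.
\end{theorem}

\begin{proof}
By \eqref{E:point}, the right side is a contraction for the norm $\sup_{0<t\le T,x}e^{-\mu t}\|v(t,x)\|_p$ when $\mu$ is large. The fixed point does not depend on $p$ or $T$, and it has a version in $\Cc$ by Lemma \ref{L:mom}.
\end{proof}

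\section{Reminder on changes of measure}\label{A:gir}
The spatial spectral measure of the noise is a multiple of $|\xi|^{\kappa-d}d\xi$. The Cameron--Martin norm is therefore
\begin{equation}\label{E:CM}
\|h\|_{\rm CM}^2=c_{d,\kappa}\int_0^\infty\!\!\int_{\R^d}|\widehat h(t,\xi)|^2|\xi|^{d-\kappa}d\xi\,dt.
\end{equation}
It is finite when $h$ is a test function multiplied by the indicator of a time interval. For such $h$, Girsanov's theorem provides a probability $\Q\sim\P$, equal to $\P$ on $\Fc_0$, under which $\dot W-h$ is a noise of the original law for the same filtration. The density $d\Q/d\P$ is log-normal with second moment $\exp(\|h\|_{\rm CM}^2)$. In particular, the class $\Cc$ is the same under both measures, and the Cauchy--Schwarz inequality gives, for every event $A$,
\begin{equation}\label{E:CS}
\P(A)\ge\Q(A)^2\exp\big(-\|h\|_{\rm CM}^2\big).
\end{equation}

\end{document}
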